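\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fbar}{{\overline{\mathbb F}_q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\uppermu}{{\overline{\mu}}}
\newcommand{\lowermu}{{\underline{\mu}}}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage{hyperref}

\begin{document}

\title[Bertini with a prescribed subscheme]{A short proof of the finite field Bertini theorem with a prescribed subscheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{S:introduction}

Fix a finite field $\F_q$ of characteristic $p$
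and a smooth quasi-projective subscheme $X\subseteq\PP^n$ over it.
Answering a question of Katz,
Gabber~\cite{Gab01} and Poonen~\cite{Poo04} showed that $X$ has smooth
hypersurface sections,
and Poonen found their density by sieving over the closed points of $X$.
In~\cite{Poo08} he did the same for hypersurfaces
required to contain a closed subscheme $Z$,
a problem treated over infinite fields by Bloch~\cite{Blo70}
and by Kleiman and Altman~\cite{KA79}.
Gunther~\cite{Gun15} and Wutz~\cite{Wut16} later allowed $Z\cap X$ to be singular.
This note gives a simpler proof of the theorem of~\cite{Poo08}.

Write $S=\F_q[x_0,\dots,x_n]=\bigoplus_d S_d$,
and put $H_f:=\Proj S/(f)$ for $f\in S_d$.
Let $\II_Z$ be the ideal sheaf of $Z$,
let $I_d:=H^0(\PP^n,\II_Z(d))\subseteq S_d$,
and let $I_{\mathrm{homog}}:=\bigcup_{d\ge0}I_d$.
A set $\calP\subseteq I_{\mathrm{homog}}$ has upper and lower densities
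\[
  \uppermu_Z(\calP):=\limsup_{d\to\infty}\frac{\#(\calP\cap I_d)}{\#I_d},
  \qquad
  \lowermu_Z(\calP):=\liminf_{d\to\infty}\frac{\#(\calP\cap I_d)}{\#I_d},
\]
and we write $\mu_Z(\calP)$ for their common value when they agree.
The zeta function of an $\F_q$-scheme $Y$ of finite type is the product
$\zeta_Y(s):=\prod_P(1-q^{-s\deg P})^{-1}$ over its closed points.
It converges for real $s>\dim Y$, because Noether normalization gives
\begin{equation}\label{E:count}
  \#Y(\F_{q^e})=O(q^{e\dim Y}).
\end{equation}

\begin{theorem}[Poonen]\label{T:main}
Suppose that $X\subseteq\PP^n$ is quasi-projective and smooth of dimension
$m\ge0$ over $\F_q$, that $Z\subseteq\PP^n$ is a closed subscheme,
and that the scheme $V:=Z\cap X$ is smooth of dimension $\ell$,
where $\ell=-1$ if $V=\emptyset$.
Let $\calP$ be the set of $f\in I_{\mathrm{homog}}$
for which $H_f\cap X$ is smooth of dimension $m-1$.
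\begin{enumerate}
\item[(i)]
For $m>2\ell$ we have
\[
  \mu_Z(\calP)=\frac{1}{\zeta_V(m-\ell)\,\zeta_{X-V}(m+1)}
  =\frac{\zeta_V(m+1)}{\zeta_V(m-\ell)\,\zeta_X(m+1)}.
\]
Hence in every sufficiently large degree some hypersurface through $Z$
meets $X$ in a smooth scheme of dimension $m-1$.
\item[(ii)]
For $m\le2\ell$ we have $\mu_Z(\calP)=0$.
\end{enumerate}
\end{theorem}

The difficulty is to show that singular points of large degree are rare.
In~\cite{Poo08} this takes an effective interpolation lemma for $I_d$,
an estimate in medium degree,
and two estimates in high degree, one off $V$ and one on $V$.
Each of the last two constructs local parameters adapted to $X$ and $Z$
together with dual derivations,
perturbs $f$ to decouple its derivatives,
makes a critical locus finite by an argument from~\cite{Poo04},
and then deals with the points of that locus.
Later variants such as \cite{Gun15} and~\cite{Ber24} keep this design.

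We instead expand all of $f$ as $g_1^pu_1+\dots+g_N^pu_N$,
where the $u_j$ do not depend on $f$ or $d$.
To first order, a $p$th power is a constant.
So $H_f\cap X$ is singular exactly where the graph of $(g_1,\dots,g_N)$
meets one fixed variety $\Sigma$,
which up to Frobenius is the incidence variety of the classical Bertini argument.
The classical dimension count gives $\dim\Sigma<N$,
and this inequality alone makes the graph unlikely to meet $\Sigma$
in large degree (Lemma~\ref{L:graph}).
That lemma, which involves neither $Z$ nor smoothness,
replaces all three estimates.
We need no local parameters, no derivations,
no effective interpolation for $I_d$,
and no finiteness statement about critical loci.

Several ingredients are borrowed.
Section~\ref{S:low} is the easy part of Poonen's sieve,
essentially as in \cite[\S2]{Poo08}.
Lemma~\ref{L:evaluation} is \cite[Lemma~2.5]{Poo04}, reproved here.
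The use of $p$th powers, and of B\'ezout's theorem while choosing
polynomials one at a time, comes from \cite[Lemma~2.6]{Poo04}.
Lemma~\ref{L:graph} is an analogue of Ekedahl's sieve~\cite{Eke91},
and Poonen~\cite{Poo03} used an expansion in $p$th powers to reduce
a problem on squarefree values over $\F_q[t]$ to a sieve of that kind.
The dimension count is the one used over infinite fields, as in~\cite{KA79}.
What we add is the reduction of Theorem~\ref{T:main} to that count,
and the short proof of Lemma~\ref{L:graph}.
No result of these papers is assumed.
Besides~\eqref{E:count}, we quote only Serre vanishing, B\'ezout's theorem,
and, for part~(ii), the Lang--Weil estimate.

\section{Singular points of low degree}\label{S:low}

Let $P$ be a closed point of $X$, with maximal ideal $\mm_P\subseteq\OO_{X,P}$.
Call $f\in I_d$ \emph{singular at $P$} if $f/x_i^d\in\mm_P^2$,
where $x_i$ is any coordinate not vanishing at $P$.
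Since $X$ is smooth and $\F_q$ is perfect,
$\calP$ consists of the $f$ that are singular at no closed point of $X$.
Let $J_P$ be the image of $\II_{Z,P}$ in $\OO_{X,P}/\mm_P^2$.

We use the same notation over $\Fbar$, for points $z\in X(\Fbar)$.
If $z$ lies over $P$, then $f$ is singular at $z$
if and only if it is singular at $P$,
because smoothness is unaffected by extending the ground field.

\begin{lemma}\label{L:length}
Over either $\F_q$ or $\Fbar$, the module $J_P$ has length
\[
  \rho(P):=\begin{cases}
     m-\ell &\text{for $P\in V$,}\\
     m+1    &\text{for $P\notin V$.}
  \end{cases}
\]
\end{lemma}

\begin{proof}
The ring $\OO_{X,P}/\mm_P^2$ has length $m+1$.
Its quotient by $J_P$ is zero if $P\notin V$.
Otherwise the quotient is $\OO_{V,P}/\mm_P^2\OO_{V,P}$,
which has length $\ell+1$.
\end{proof}

\begin{lemma}[Low degree]\label{L:low}
Let $\calP_r$ be the set of $f\in I_{\mathrm{homog}}$ that are singular
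at no closed point of $X$ of degree less than $r$. Then
\[
  \mu_Z(\calP_r)=\prod_{P\in X,\ \deg P<r}\bigl(1-q^{-\rho(P)\deg P}\bigr).
\]
\end{lemma}

\begin{proof}
Only finitely many $P$ occur.
Regarding each $J_P$ as a skyscraper sheaf,
we have a surjection $\II_Z\to\bigoplus_PJ_P$ of coherent sheaves on $\PP^n$.
Its kernel $\mathcal K$ satisfies $H^1(\PP^n,\mathcal K(d))=0$ for large $d$,
by Serre vanishing \cite[Theorem~III.5.2]{Har77}.
For such $d$, the linear map $I_d\to\bigoplus_PJ_P$
taking $f$ to its local equations $f/x_i^d$ is surjective.
Now $f\in\calP_r$ means that every component of the image of $f$ is nonzero,
and $\#J_P=q^{\rho(P)\deg P}$ by Lemma~\ref{L:length}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(ii)]
Here $V\ne\emptyset$.
As $\calP\subseteq\calP_r$ for every $r$, it is enough to show that
$\prod_{P\in V}(1-q^{-(m-\ell)\deg P})=0$.
This is clear if $m=\ell$.
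Otherwise, minus the logarithm of the product is
\[
  \sum_{e\ge1}\frac{\#V(\F_{q^e})}{e\,q^{(m-\ell)e}}
  \ \ge\ \sum_{e\ge1}\frac{\#V(\F_{q^e})}{e\,q^{\ell e}}.
\]
Choose a geometric component of $V$, defined over $\F_{q^b}$, say.
By Lang--Weil~\cite{LW54}, it has $(1+o(1))q^{\ell e}$ points over $\F_{q^e}$
as $e\to\infty$ through multiples of $b$.
So the series diverges.
\end{proof}

\section{Points on the graph of a random map}\label{S:graph}

Let $A:=\F_q[x_1,\dots,x_n]$,
and let $A_{\le k}$ be its subspace of polynomials of degree at most~$k$.
In this section and the next, points and irreducible components
are taken over $\Fbar$.
For $z\in\Aff^n(\Fbar)$ put $\deg z:=[\F_q(z):\F_q]$;
this is the degree of the closed point under $z$.

\begin{lemma}\label{L:evaluation}
The image of the evaluation map $A_{\le k}\to\F_q(z)$
has $\F_q$-dimension at least $\min(k+1,\deg z)$.
\end{lemma}

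\begin{proof}
Call the image $B_k$.
Then $B_0=\F_q$, $B_{k+1}=B_k+\sum_iz_iB_k$, and $\bigcup_kB_k=\F_q(z)$.
By the recursion, the sequence is constant once two consecutive terms agree.
So it increases strictly until it reaches $\F_q(z)$.
\end{proof}

We use B\'ezout's theorem in the following form.
For a locally closed subset $T$ of an affine space, let $\delta(T)$ be the sum
of the degrees of the projective closures of its irreducible components.
Then every hypersurface $H$ satisfies
\begin{equation}\label{E:bezout}
  \delta(T\cap H)\le\delta(T)\deg H.
\end{equation}
(Apply \cite[Theorem~I.7.7]{Har77} to each positive-dimensional component
not contained in $H$.)

\begin{lemma}[Graphs avoid small varieties]\label{L:graph}
Let $\Sigma\subseteq\Aff^n\times\Aff^N$ be locally closed, defined over $\F_q$,
and of dimension less than $N$.
Let $k_1,\dots,k_N$ be positive integers, with minimum $k$ and maximum $K$.
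Choose $g_j\in A_{\le k_j}$ independently and uniformly,
and put $g:=(g_1,\dots,g_N)$.
For $r\ge1$, the probability that $(z,g(z))\in\Sigma$
for some $z$ with $\deg z\ge r$ is
\[
  O\bigl(q^{-r}+K^Nq^{-k}\bigr),
\]
with an implied constant independent of $r$ and the $k_j$.
\end{lemma}

\begin{proof}
If $\deg z=e\le k$, then $g(z)$ is uniform in $\F_{q^e}^N$
by Lemma~\ref{L:evaluation}.
By~\eqref{E:count}, the points with $r\le\deg z\le k$ therefore contribute at most
\[
  \sum_{e\ge r}\#\Sigma(\F_{q^e})\,q^{-eN}=\sum_{e\ge r}O(q^{-e})=O(q^{-r}).
\]

Call a point $(z,y)$ \emph{high} if $\deg z>k$.
Put $\Sigma_0:=\Sigma$ and $\Sigma_j:=\Sigma_{j-1}\cap\{y_j=g_j(z)\}$.
We must bound the probability that $\Sigma_N$ has a high point.
Choose $g_1,\dots,g_N$ in order.
Just before choosing $g_j$, mark one high point on each irreducible component
of $\Sigma_{j-1}$ that has one.
By~\eqref{E:bezout}, at most $\delta(\Sigma)K^{j-1}$ points are marked at this step.
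By Lemma~\ref{L:evaluation}, each of them lies in $\Sigma_j$
with probability at most $q^{-k}$.
Thus, outside an event of probability at most $N\delta(\Sigma)K^Nq^{-k}$,
every step removes all the points marked for it.

When that happens, $\Sigma_N$ has no high point.
Indeed, through such a point we could choose a chain
$W_N\subseteq W_{N-1}\subseteq\dots\subseteq W_0$,
with $W_j$ an irreducible component of $\Sigma_j$.
Each $W_{j-1}$ contains a high point,
so it contains a point marked at step $j$, and that point is not in $W_j$.
All $N$ inclusions are then strict, contradicting $\dim\Sigma<N$.
\end{proof}

\section{Singular points of large degree}\label{S:large}

\begin{lemma}[Large degree]\label{L:large}
Assume $m>2\ell$.
Let $\calQ_r$ be the set of $f\in I_{\mathrm{homog}}$ that are singular
at some closed point of $X$ of degree at least $r$.
Then $\uppermu_Z(\calQ_r)=O(q^{-r})$.
\end{lemma}

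\begin{proof}
The $n+1$ standard affine charts cover $\PP^n$, so it is enough to treat
singular points in $U:=X\cap\{x_0\ne0\}\subseteq\Aff^n$.
Fix homogeneous generators $v_1,\dots,v_s$ of the ideal $\bigoplus_dI_d$,
of degrees $d_1,\dots,d_s$, and let $d$ be large.
Setting $x_0=1$ identifies $I_d$ with $\sum_iA_{\le d-d_i}\,v_i\subseteq A$.

List the products $x^\alpha v_i$, for $\alpha\in\{0,\dots,p-1\}^n$
and $1\le i\le s$, as $u_1,\dots,u_N$.
For $u_j=x^\alpha v_i$, put $k_j:=\lfloor(d-d_i-|\alpha|)/p\rfloor$.
Since $\F_q$ is perfect, sorting monomials by their exponents modulo $p$
shows that $A_{\le d-d_i}$ consists of the sums $\sum_\alpha g_\alpha^px^\alpha$
with $g_\alpha\in A$ and $p\deg g_\alpha+|\alpha|\le d-d_i$.
Hence
\[
  \prod_{j=1}^NA_{\le k_j}\longrightarrow I_d,
  \qquad
  g=(g_1,\dots,g_N)\longmapsto f:=\sum_{j=1}^Ng_j^pu_j
\]
is a surjective homomorphism of finite additive groups.
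In particular, if $g$ is uniformly distributed, then so is $f$.

Define
\[
  \Sigma:=\Bigl\{(z,y)\in U\times\Aff^N:\ \sum_jy_j^pu_j\in\mm_z^2\Bigr\}.
\]
This set does not depend on $d$.
It is closed in $U\times\Aff^N$ and defined over $\F_q$,
being the common zero locus of the function $\sum y_j^pu_j$
and the section $\sum y_j^p\,\mathrm du_j$
of the pullback of the vector bundle $\Omega^1_U$.
For every $z\in U(\Fbar)$ we have
\[
  f-\sum_jg_j(z)^pu_j=\sum_j\bigl(g_j-g_j(z)\bigr)^pu_j\in\mm_z^2,
\]
and therefore
\begin{equation}\label{E:graph}
  f\text{ is singular at }z\quad\Longleftrightarrow\quad(z,g(z))\in\Sigma.
\end{equation}

Next we bound $\dim\Sigma$.
The local ring at $z$, taken modulo $\mm_z^2$,
is spanned over $\Fbar$ by $1,x_1,\dots,x_n$,
and its ideal $J_z$ is generated by the $v_i$.
The $u_j$ map into $J_z$ and include all of $v_i,x_1v_i,\dots,x_nv_i$,
so they span $J_z$.
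By Lemma~\ref{L:length}, the linear relations among them in $J_z$
form a space of dimension $N-\rho(z)$.
Taking $p$th roots of coordinates turns this space into
the fiber of $\Sigma$ over $z$,
which is thus a linear space of the same dimension.
The part of $\Sigma$ over $U-V$ therefore has dimension at most $m+N-(m+1)$,
and the part over $U\cap V$ has dimension at most $\ell+N-(m-\ell)$.
Both numbers are less than $N$.

By \eqref{E:graph} and Lemma~\ref{L:graph},
the proportion of $f\in I_d$ that are singular at a point of $U$
of degree at least $r$ is $O(q^{-r}+d^Nq^{-d/p})$,
since each $k_j$ is $d/p+O(1)$.
Now let $d\to\infty$.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{T:main}(i)]
Since $\calP=\calP_r-\calQ_r$, Lemma~\ref{L:large} gives
\[
  \mu_Z(\calP_r)-O(q^{-r})\le\lowermu_Z(\calP)
  \le\uppermu_Z(\calP)\le\mu_Z(\calP_r).
\]
The products $\zeta_V(m-\ell)$ and $\zeta_{X-V}(m+1)$ converge,
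because $m-\ell>\ell$ and $m+1>m$.
By Lemma~\ref{L:low}, as $r\to\infty$ both outer terms tend to
the positive number
\[
  \zeta_V(m-\ell)^{-1}\,\zeta_{X-V}(m+1)^{-1}.
\]
The second formula follows from $\zeta_X=\zeta_V\,\zeta_{X-V}$.
Positivity shows that $\calP\cap I_d$ is nonempty for all large $d$.
\end{proof}

\begin{remark}
Smoothness of $V$ was used only to compute $\rho$.
For arbitrary $V$, let $V_t$ be the locally closed subset where $V$ has
embedding dimension $t$; then $\rho=m-t$ on $V_t$.
If $\dim V_t+t<m$ for every nonempty $V_t$, then again $\dim\Sigma<N$,
and the same proof gives
$\mu_Z(\calP)=\zeta_{X-V}(m+1)^{-1}\prod_t\zeta_{V_t}(m-t)^{-1}$.
This is the formula of Gunther~\cite{Gun15} and Wutz~\cite{Wut16}.
\end{remark}

\end{document}
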